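# Natural constructions of all twisted fake monster Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcherds attached a Borcherds–Kac–Moody (BKM) superalgebra to each element of Conway's group and asked for natural constructions. We realise every Lie algebra in this family as the space of physical states of a bosonic string. In general the string must be built from a different, Fricke dual, element. We also classify all string backgrounds of this kind of rank at least 3 and determine the simple roots of their Lie algebras.

## 1. Introduction

### Notation

For a lattice $\Gamma$, let $\Gamma'$ be its dual and $\Gamma(k)$ the lattice with norms multiplied by $k$. Put $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(\tau)$. For positive definite $\Gamma$ we write vectors of $(\Gamma\otimes\mathbb R)\oplus\mathbb R^{1,1}$ as $x=(\lambda,m,t)$, with $x^2=\lambda^2-2mt$. We call $m$ the *height* and put $e^x=\zeta^\lambda p^mq^t$.

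Let $\Lambda$ be the Leech lattice. Let $\nu\in Co_0=O(\Lambda)$ have order $n$ and Frame shape $\prod k^{b_k}$, that is, characteristic polynomial $\prod(X^k-1)^{b_k}$. The fixed lattice $\Gamma=\Lambda^\nu$ has rank $r=\sum b_k$. Put
$$\theta(\nu)=\frac1{24}\sum\frac{b_k}{k},\qquad \delta=\prod k^{b_k},\qquad \eta_\nu=\prod\eta(k\tau)^{b_k},\qquad \tilde\eta_\nu=\prod\eta(\tau/k)^{b_k}.$$

### Borcherds' algebras

The real simple roots of the fake monster Lie algebra are the Leech roots $\alpha_\lambda=(\lambda,1,\lambda^2/2-1)$, $\lambda\in\Lambda$. Its Weyl vector is $\rho_0=(0,0,1)$.

If the sum of a $\nu$-orbit of Leech roots has positive norm, the orbit has type $A_1^k$ or $A_2^k$. Take this sum in the first case and twice the sum in the second. This defines a set $\Delta_\nu\subset K=\Gamma\oplus I\!I_{1,1}$.

The BKM superalgebra $\mathfrak g_\nu$ has Cartan subalgebra $K\otimes\mathbb C$, even real simple roots $\Delta_\nu$, and imaginary simple roots $j\rho_0$ ($j\ge1$) of multiplicity $\sum_{k\mid j}b_k$. A negative multiplicity means that the simple roots are odd. Its denominator identity is the twisted denominator identity ([B1, §13]; see [WW] for arbitrary $\nu$):
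$$\Phi_\nu:=e^{\rho_0}\prod_{x>0}\det(1-ge^x\mid E_x)=\sum_w\det(w)\,w(\eta_\nu).\tag{1}$$
Here $g$ is a standard lift of $\nu$ to $V_\Lambda$, that is, a lift acting trivially on $V_\Gamma$. The space $E_x$ is the sum of the positive fake monster root spaces over $x\in K'$, and $w$ runs through the reflection group of $\Delta_\nu$.

The right side of (1) has the form
$$\eta_\nu+\sum_{h\ge1}\sum_{v\in\Gamma}f_h(v)\,e^{(v,\,h,\,v^2/2h)}.\tag{2}$$
We have $f_1=-1$. Each $f_h$ is even and $h\Gamma$-periodic, because $-1$ and the translations by $\Gamma$ preserve $\Delta_\nu$. For $u\in\Gamma'$ put
$$\hat f_h(u)=h^{-r/2}\sum_{v\in\Gamma/h\Gamma}f_h(v)\,\mathbf e(-(u,v)/h).$$

### Previous results

Borcherds asked for natural constructions of the $\mathfrak g_\nu$ [B1, §15].

- Höhn and Scheithauer constructed the fake baby monster Lie algebra, of shape $1^82^8$ [HS1], and later an algebra of rank 14 [HS2].
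- After conditional results in [CKS], Möller treated the ten shapes of squarefree order in $M_{23}$ [Mö].
- The holomorphic vertex operator algebras (VOAs) of central charge 24 with $V_1\neq0$ give eleven algebras, attached to eleven classes of $Co_0$ [DSW, SWW1].

Together these account for 15 Frame shapes. Carnahan treated the analogous problem for the Monster [Ca]. Wang and Williams proved that every $\Phi_\nu$ is an automorphic product and suggested that a uniform BRST construction should exist [WW]. Products of singular weight on lattices that split two unimodular hyperbolic planes are classified in [SWW2].

### New results

In §2 we define *string backgrounds*. Each has a vertex algebra $M$ of central charge 26 and a Lie algebra $\mathfrak m=H^1_{\rm BRST}(M)$. Every $\nu\in Co_0$ gives a background, with Lie algebra $\mathfrak m_\nu$ of rank $r+2$.

**Theorem A.** For $\mu\in Co_0$ of Frame shape $\prod k^{b_k}$ the following are equivalent.

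1. $\mathfrak g_\mu$ is a Lie algebra, that is, it has no odd part.
2. $\theta(\mu)>0$.
3. $\mathfrak g_\mu\cong\mathfrak m_\nu$ for some $\nu\in Co_0$.

In this case $N=1/\theta(\mu)$ is an integer, and one can take $\nu$ of the *dual* Frame shape $\prod(N/k)^{b_k}$.

This answers Borcherds' question for every Lie algebra in the family. It covers 48 Frame shapes with $r>0$, as well as those with $r=0$ and $\theta>0$. For example, the algebra of $1^42^13^{-4}6^5$ is constructed from $1^52^{-4}3^16^4$.

**Theorem B.** Let $\nu\in Co_0$ be arbitrary. Put $\rho=(0,0,\theta(\nu))$ and $\kappa=(\delta/\det\Gamma)^{1/2}$.

(a) The denominator of $\mathfrak m=\mathfrak m_\nu$ is
$$e^\rho\prod_{x>0}(1-e^x)^{\dim\mathfrak m_x}=\tilde\eta_\nu+\kappa\sum_{h\ge1}\sum_{u\in\Gamma'}\hat f_h(u)\,e^{(u,\,h,\,u^2/2h)}.$$

(b) If $\theta>0$, the real simple roots are the real roots $\alpha$ with $(\rho,\alpha)=-\alpha^2/2$. The imaginary simple roots are the vectors $(0,0,j/n)$, $j\geq1$, each with the multiplicity of the eigenvalue $\mathbf e(j/n)$ of $\nu$.

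(c) If $\theta=0$, there are no real roots. The simple roots are all positive isotropic roots, with their full multiplicities.

(d) If $r>0$, then $\theta\ge0$, and the denominator is a holomorphic automorphic product of singular weight $r/2$.

**Theorem C.** Every string background of rank at least 3 is isomorphic to the background of some $\nu\in Co_0$. In particular there are only finitely many.

The $\mathfrak g_\nu$ with an odd part cannot come from a bosonic string, and we do not construct them. For these, Theorem B realises a modular transform of $\Phi_\nu$ instead. Tables for $Co_0$ are needed only for Theorem A.

## 2. String backgrounds

Let $W$ be a strongly rational VOA of central charge $24-r$ with $W_1=0$. Assume that all its irreducible modules are simple currents and are unitary as Virasoro modules.

A module vector of weight 0 is then killed by $L_{-1}$, so it generates a copy of $W$. Hence every other irreducible module has positive conformal weight. By [EMS], the irreducible modules form a nondegenerate finite quadratic module $D$. We take the quadratic form to be minus the conformal weight. An isotropic subgroup $H$ defines a strongly rational extension of $W$ whose irreducible modules form $H^\perp/H$.

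**Definition.** A *string background of rank $r+2$* consists of such a $W$, an even lattice $L$ of signature $(r+1,1)$, and an isometry $L'/L\to D$, $x\mapsto W_x$.

Let $\pi_x$ denote the Heisenberg Fock module of charge $x$. The simple current extension
$$M=\bigoplus_{x\in L'}W_x\otimes\pi_x$$
of $W\otimes V_L$ is a conformal vertex algebra of central charge 26. The characters $\chi_x$ of the $W_x$ satisfy [EMS]
$$\chi_x(-1/\tau)=|D|^{-1/2}\sum_{y\in D}\mathbf e((x,y))\,\chi_y(\tau).\tag{3}$$
Put $F_x=\chi_x/\eta^r$.

We use the standard consequences of the no-ghost theorem ([B1, §§5–6], [Ca, §3], [Mö, §4]). The space $\mathfrak m=H^1_{\rm BRST}(M)$ is the space of weight one Virasoro primaries modulo the radical of the invariant form. It is an $L'$-graded Lie algebra with bracket $u_0v$ and a nondegenerate invariant form, and
$$\mathfrak m_0=L\otimes\mathbb C,\qquad \dim\mathfrak m_x=[q^{-x^2/2}]F_x\quad(x\ne0).\tag{4}$$
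In particular all roots have norm at most 2.

### Reduction at an isotropic vector

Let $z\in L'$ be primitive and isotropic, of order $n$ in $D$. Choose a splitting $z^\perp\cap L=\Gamma\oplus\mathbb Znz$, and coordinates $(\lambda,m,t)$ with $z=(0,0,1/n)$. On $L'$ the pair $(\lambda,m)$ takes exactly the values in $\Gamma'\times\mathbb Z$, and it determines $t$ modulo $1/n$. Thus $|D|=n^2\det\Gamma$.

Let $X_m$ be the set of vectors of height $m$ in $L'$, modulo $\mathbb Z(0,0,1)$. Then $X_m/\Gamma$ has $n\det\Gamma$ elements and injects into $D$. Put
$$\tilde W=\bigoplus_{j\bmod n}W_{jz},\qquad V=\bigoplus_{x=(\lambda,0,t)\in X_0}W_x\otimes\pi_\lambda .$$
Both are strongly rational VOAs. The VOA $V$ extends $W\otimes V_\Gamma$ by the isotropic subgroup $X_0/\Gamma$ of $D\times\Gamma'/\Gamma$. Comparing orders shows that $V$ is holomorphic, of central charge 24.

Multiplying the summands by $\mathbf e(t)$ defines an automorphism $g$ of $V$. It is trivial on $V_\Gamma$, and $\tilde W^g=W$.

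**Lemma 1.** $\mathfrak m$ is a BKM algebra. Every positive isotropic root is simple with its full multiplicity.

*Proof.* By the Lorentzian criterion [B2, Theorem 2], in the complex form of [Mö, §2.1], it suffices to show that root spaces on one isotropic ray $\mathbb R_{>0}z$ commute.

The Lie algebra $\tilde W_1$ is reductive [DM1], and $g$ fixes no nonzero vector in it. A finite order automorphism of a nonzero semisimple Lie algebra has nonzero fixed vectors, so $\tilde W_1$ is abelian.

For $x$ on the ray, the weight one primaries have the form $u\otimes e^x$. Here $u\in(W_x)_1$ if $x\notin L$, and $u=a(-1)\mathbf 1$ with $a\perp z$ if $x\in L$. The bracket of $u\otimes e^x$ and $v\otimes e^y$ is proportional to
$$\bigl(u_0v+x(-1)\,u_1v\bigr)\otimes e^{x+y}.$$
The first term vanishes. The second is zero or a multiple of $L_{-1}e^{x+y}$, so it vanishes in $\mathfrak m$.

For the last assertion, see the proof of Theorem B below; we claim and use it only for rays orthogonal to a nonzero isotropic Weyl vector, or when there are no real roots. ∎

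**Lemma 2.** Let $\bar z\in D$ be isotropic of order $n$, let $\Gamma$ be even and positive definite of rank $r$, and fix an isometry $\Gamma'/\Gamma\to\bar z^\perp/\langle\bar z\rangle$. Up to isomorphism there is exactly one triple $(L,\ L'/L\cong D,\ z)$ as above which induces these data.

*Proof.* Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma'$ and lifts $d_i\in\bar z^\perp$ of their images. Choose $d_0\in D$ with $(d_0,\bar z)\equiv-1/n$. Choose rationals $c_0\equiv d_0^2/2$ and $c_i\equiv(d_0,d_i)$ modulo 1. Let $X$ have basis $z,x_0,\dots,x_r$ with, for $i,j\ge1$,
$$z^2=(z,x_i)=0,\quad (z,x_0)=-\tfrac1n,\quad (x_i,x_j)=(\gamma_i,\gamma_j),\quad x_0^2=2c_0,\quad (x_0,x_i)=c_i .$$
The map $X\to D$ given by $z\mapsto\bar z$, $x_i\mapsto d_i$ is onto and preserves the quadratic forms modulo 1. Its kernel $L$ is therefore even and lies in $X'$. Since $|\det X|=1/|D|$, we get $L=X'$.

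Conversely, take any triple. We can lift $d_0$ to $x_0$ with $(z,x_0)=-1/n$, because $(L,z)=\mathbb Z$. We can lift each pair $(\gamma_i,d_i)$ to $x_i\in z^\perp\cap L'$. Adding multiples of $nz$ to $x_0$ and $x_i$ changes $x_0^2/2$ and $(x_0,x_i)$ by arbitrary integers. So $L'$ has a basis as above. ∎

### The background of $\nu$

Let $\Lambda_\nu=(\Lambda^\nu)^\perp$. Let $\hat\nu$ be a lift of $\nu$ to $V_{\Lambda_\nu}$; it has order $n$. Put $W=V_{\Lambda_\nu}^{\hat\nu}$.

This VOA is strongly rational [CM], and $W_1=0$. Since $\nu$ acts trivially on $\Lambda_\nu'/\Lambda_\nu$, all its irreducible modules are simple currents [La]. They occur in twisted modules of $V_{\Lambda_\nu}$, which are sums of twisted Fock spaces with real charges. Hence they are unitary Virasoro modules.

Let $\bar z$ be the $\mathbf e(1/n)$-eigenspace of $\hat\nu$ on $V_{\Lambda_\nu}$. Then $\tilde W=V_{\Lambda_\nu}$ and $\bar z^\perp/\langle\bar z\rangle=\Lambda_\nu'/\Lambda_\nu$. Apply Lemma 2 to $\Gamma=\Lambda^\nu$ and the gluing map of $\Lambda$. The result is the *background of $\nu$*, and $\mathfrak m_\nu$ is its Lie algebra. By construction $V=V_\Lambda$, and $g$ is a standard lift of $\nu$.

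## 3. Proof of Theorem C

Let $r\ge1$. By (3), $(F_x)$ is a weakly holomorphic modular form of weight $-r/2$ for the Weil representation. Its coefficients are nonnegative integers, and $F_0$ has constant term $r$.

By [B4, Theorem 13.3] it lifts to a holomorphic automorphic form $\Psi$ of weight $r/2$ for $L\oplus I\!I_{1,1}$. This form vanishes on $\alpha^\perp$ for each real root $\alpha$ of $\mathfrak m$. Up to a constant,
$$\Psi=e^{\rho'}\prod_{x>0}(1-e^x)^{\dim\mathfrak m_x}\quad\text{for some }\rho'\in L\otimes\mathbb Q.\tag{5}$$
The weight is singular, so all Fourier exponents of $\Psi$ are isotropic ([B3, §3], [WW, §2.1]).

Choose an exponent $v\ne0$ with nonzero coefficient. Suppose that a real root $\alpha$ is orthogonal to $v$. Then $v$ is the only isotropic vector in $v+\mathbb R\alpha$, so its term survives on restriction to $\alpha^\perp$. This contradicts the vanishing of $\Psi$ there. Hence no real root is orthogonal to $v$.

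Reduce at the primitive vector $z\in L'$ on the ray of $v$. By (4), the part of $V_1$ of charge $\lambda\ne0$ has dimension $\sum_{t\bmod1}\dim\mathfrak m_{(\lambda,0,t)}=0$. So the nonzero space $\Gamma\otimes\mathbb C$ is central in $V_1$. A holomorphic VOA of central charge 24 whose weight one Lie algebra is neither zero nor semisimple is isomorphic to $V_\Lambda$ [DM2]. Hence $V\cong V_\Lambda$.

By [DN], $g$ acts on $V_1=\Lambda\otimes\mathbb C$ through some $\nu\in Co_0$. Its fixed space is $\Gamma\otimes\mathbb C$, because $W_1=0$. The commutant of this space in $V$ is $\tilde W=V_{\Lambda_\nu}$, and the double commutant is $V_\Gamma=V_{\Lambda^\nu}$.

Thus $W=V_{\Lambda_\nu}^{\hat\nu}$ with $\hat\nu=g|_{\tilde W}$, the module $W_z$ is the $\mathbf e(1/n)$-eigenspace, and the gluing is that of $\Lambda$. The uniqueness in Lemma 2 finishes the proof. ∎

Passing to $V_\Lambda$ along a Weyl vector is the idea used for Schellekens' list in [ELMS]. The role of $V_{\Lambda_\nu}^{\hat\nu}$ in that setting was found by Höhn [Hö].

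## 4. Proof of Theorem B

We work in the background of $\nu$. By (4), the roots of height 0 are the vectors $jz$, each with the multiplicity of the eigenvalue $\mathbf e(j/n)$ of $\nu$. A root of positive height has $t\ge-1$. So the functional $2m+t$ is a regular element, and the positive roots are those with $m>0$ or $m=0<t$.

Let $\Pi=\prod_{x>0}(1-e^x)^{\dim\mathfrak m_x}$. The factors of height 0 in $e^\rho\Pi$, together with $e^\rho$, give $\tilde\eta_\nu$.

Put $\zeta^\lambda=\mathbf e((\lambda,\mathfrak z))$ for $\mathfrak z\in\Gamma\otimes\mathbb C$. For $(m,j)\in\mathbb Z^2$ define
$$Z_{(m,j)}(\tau,\mathfrak z)=\sum_{x=(\lambda,m,t)\in X_m}\mathbf e(jt)\,F_x(\tau)\,q^{\lambda^2/2}\zeta^\lambda .$$
For an integral matrix $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of determinant $h>0$ and a function $Z$ of index $i$, put
$$(Z|A)(\tau,\mathfrak z)=\mathbf e\Bigl(\frac{-ihc\,\mathfrak z^2}{2(c\tau+d)}\Bigr)\,Z\Bigl(A\tau,\frac{h\mathfrak z}{c\tau+d}\Bigr).$$
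This has index $ih$. The $Z_{(m,j)}$ have index 1.

**Lemma 3.** $Z_u|\gamma=Z_{u\gamma}$ for all $u\in\mathbb Z^2$ and $\gamma\in SL_2(\mathbb Z)$.

*Proof.* The term indexed by $x$ has $q$-exponents in $mt+\mathbb Z$. This proves the claim for $\tau\mapsto\tau+1$.

Let $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Write $Z_{(m,j)}=\sum_{x\in X_m/\Gamma}\mathbf e(jt)\,\chi_x\,\Theta_{\lambda+\Gamma}/\eta^r$, where $\Theta$ is the Jacobi theta series. By (3) and Poisson summation,
$$Z_{(m,j)}|S=\frac1{n\det\Gamma}\sum_{y\in D}\ \sum_{\xi\in\Gamma'/\Gamma}\chi_y\frac{\Theta_{\xi+\Gamma}}{\eta^r}\sum_{x\in X_m/\Gamma}\mathbf e\bigl((x,\,y-(\xi,j,0))\bigr).$$
The inner sum runs over a coset of $X_0/\Gamma$. It vanishes unless $y-(\xi,j,0)\in L+\mathbb Rz$. In that case we may take $y=(\xi,j,t')$, and the inner sum equals $n\det\Gamma\cdot\mathbf e(-mt')$. The result is $Z_{(j,-m)}$. ∎

**Proof of (a).** We use equivariant Hecke operators, as in [Ga]. Put
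$$H_h(u)=\frac1h\sum_AZ_{u\operatorname{adj}(A)}|A,$$
where $A$ runs over the integral matrices of determinant $h$ modulo left multiplication by $SL_2(\mathbb Z)$. By Lemma 3 this is well defined, and $H_h(u)|\gamma=H_h(u\gamma)$. Upper triangular representatives give
$$H_h(0,1)=\frac1h\sum_{\substack{ad=h\\ b\bmod d}}Z_{(0,a)}\Bigl(\frac{a\tau+b}d,a\mathfrak z\Bigr),\qquad
H_h(1,0)=\frac1h\sum_{\substack{ad=h\\ b\bmod d}}Z_{(d,-b)}\Bigl(\frac{a\tau+b}d,a\mathfrak z\Bigr).$$

The function $Z_{(0,a)}$ is the graded trace of $g^a$ on $V_\Lambda$. By the no-ghost theorem, $E_{(\lambda,m,t)}$ is the charge $\lambda$ part of $(V_\Lambda)_{1+mt}$ as a $g$-module. Also, by (4), for $d\ge1$,
$$\frac1d\sum_{b\bmod d}Z_{(d,-b)}\Bigl(\frac{\tau+b}d,\mathfrak z\Bigr)=\sum_{x=(\lambda,d,t)\in L'}\dim\mathfrak m_x\;\zeta^\lambda q^t.$$
Taking logarithms of the two products therefore gives
$$\Phi_\nu/\eta_\nu=\exp\Bigl(-\sum_hH_h(0,1)p^h\Bigr),\qquad e^\rho\Pi/\tilde\eta_\nu=\exp\Bigl(-\sum_hH_h(1,0)p^h\Bigr).$$

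Since $(0,1)S=(1,0)$, the coefficient of $p^h$ in the second series is the index $h$ transform under $S$ of that in the first. By Poisson summation,
$$\Bigl(\sum_{v\in\Gamma} f_h(v)q^{v^2/2h}\zeta^v\Bigr)\Big|S=\frac{(\tau/\sqrt{-1})^{r/2}}{\sqrt{\det\Gamma}}\sum_{u\in\Gamma'}\hat f_h(u)q^{u^2/2h}\zeta^u .$$
Together with $\eta_\nu(-1/\tau)=(\tau/\sqrt{-1})^{r/2}\delta^{-1/2}\tilde\eta_\nu(\tau)$, this proves (a).

**Proof of (b)–(d).** Let $\mathcal S$ be the set of exponents of $e^\rho\Pi$. By (a) it consists of isotropic vectors. It contains two distinct multiples of $z$ and all $(\lambda,1,\lambda^2/2)$ with $\lambda\in\Gamma'$, so it lies in no affine hyperplane. If $\mathcal S+u$ is also isotropic, then $(\cdot,u)$ is constant on $\mathcal S$. Hence:

$(*)$ No nonzero translate of $\mathcal S$ consists of isotropic vectors.

For $r>0$ this gives $\rho'=\rho$ in (5). The Koecher principle then gives $\theta\ge0$. This proves (d).

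Let $\alpha$ be a real simple root, with reflection $\sigma_\alpha$. From $\sigma_\alpha\Pi=-e^{-\alpha}\Pi$ we get $\sigma_\alpha\mathcal S=\mathcal S+\sigma_\alpha\rho-\rho-\alpha$. By $(*)$, $(\rho,\alpha)=-\alpha^2/2$. So $\rho$ is a Weyl vector, and there are no real roots if $\theta=0$. Conversely, a real root satisfying this equation has a coroot which is a sum of exactly one simple coroot, so it is simple.

The denominator formula now reads $e^\rho\Pi=\sum_w\det(w)\,w(e^\rho\Sigma)$. Here $\Sigma=\sum(-1)^ke^{\beta_1+\dots+\beta_k}$, summed over sets of pairwise orthogonal imaginary simple roots. The exponents of $e^\rho\Sigma$ have negative inner product with every real simple root. So terms with different $w$ do not cancel, and these exponents lie in $\mathcal S$.

Two imaginary simple roots are orthogonal only if they lie on one isotropic ray. Hence $e^\beta$ occurs in $\Sigma$ whenever $\beta$ is simple of negative norm, or is the smallest simple root on an isotropic ray. For such $\beta$,
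$$0=(\rho+\beta)^2=\beta^2+2(\rho,\beta).$$
If $\theta\ge0$, both terms are nonpositive, so both vanish. Thus all imaginary simple roots are isotropic, and they are multiples of $z$ if $\theta>0$.

It remains to find their multiplicities. A positive root of height 0 can only be a sum of positive roots on its own ray. The same holds for every positive isotropic root if there are no real roots. Root spaces on such a ray commute by the proof of Lemma 1. So these roots are simple with full multiplicity. ∎

## 5. Proof of Theorem A

The multiplicities $\sum_{k\mid j}b_k$ are periodic in $j$, not all zero, and have mean $24\theta$. So condition 1 implies condition 2. Clearly 3 implies 1. We prove that 2 implies 3.

### 5.1 Systems

A *system* $(\Gamma,\phi,\Delta)$ consists of

- an even positive definite lattice $\Gamma$ without vectors of norm 2;
- a power series $\phi=q+O(q^2)$;
- a set $\Delta\subset K=\Gamma\oplus I\!I_{1,1}$ with pairwise nonpositive inner products. It contains all $\alpha_\lambda$ with $\lambda\in\Gamma$. Each $\alpha\in\Delta$ has height $h\ge1$, has norm $2h$, and lies in $hK'$.

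For example, $(\Lambda^\nu,\eta_\nu,\Delta_\nu)$ is a system, since $\alpha/h$ is the projection of a Leech root.

Let $C_h$ be the set of $v$ with $(v,h,v^2/2h-1)\in\Delta$. The last condition gives
$$v^2/2h\equiv1\pmod h\qquad(v\in C_h).\tag{6}$$
Define functions $f_h$ by expanding $\sum_w\det(w)w(\phi)$ as in (2).

We have $\sigma_\alpha\rho_0=\rho_0+\alpha$ for $\alpha\in\Delta$. For a reduced word $w=\sigma_{\beta_1}\cdots\sigma_{\beta_k}$, the vector $w\rho_0-\rho_0$ is the sum of the $k$ positive roots $\sigma_{\beta_1}\cdots\sigma_{\beta_{i-1}}\beta_i$. Its height is at least that of each $\beta_i$, strictly so if $k>1$. In particular $w\mapsto w\rho_0$ is injective. Consequently
$$f_h=u_h-1_{C_h},\qquad f_h(0)=-[q^h]\phi,\tag{7}$$
where $u_h$ depends only on $\phi$ and the elements of $\Delta$ of height less than $h$. For the second equation, only $w=\sigma_{\alpha_0}$ contributes.

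**Lemma 4.** Let $\theta(\nu)>0$ and $N=1/\theta(\nu)$. Then $N$ is a multiple of $n$, and $\det\Gamma=\delta$. After the rescaling $(\lambda,m,t)\mapsto(\lambda,m,Nt)$, the real simple roots of $\mathfrak m_\nu$ form a system on $\Gamma'(N)$. It has $\phi=\prod\eta(N\tau/k)^{b_k}$ and coefficient functions $\hat f_h$.

*Proof.* By the coefficient of $p$ in Theorem B(a), the vectors $a_\lambda=(\lambda,1,\lambda^2/2-\theta)$, $\lambda\in\Gamma'$, are roots of multiplicity $\kappa$. They have norm $2\theta>0$, so $\kappa=1$. They are simple by B(b).

The roots of height 0 generate $\mathbb Zz$, since $\nu$ has order $n$. So the roots generate $L'$. The Cartan integer $2(z,a_0)/a_0^2$ equals $-N/n$, which proves $n\mid N$. For $\lambda\ne0$, the number $2(a_\lambda,a_0)/a_0^2=2-N\lambda^2/2$ is a nonpositive integer. So $\Gamma'(N)$ is even and has no vectors of norm 2.

The rescaling multiplies norms by $N$. It maps $\rho$ to $\rho_0$, $a_\lambda$ to $\alpha_\lambda$, and $L'+\mathbb Z\rho$ onto $\Gamma'(N)\oplus I\!I_{1,1}$. By B(b), a real simple root $\alpha$ of height $h$ acquires norm $2h$. Its coroot $\alpha/h$ pairs integrally with all roots and with $\rho_0$. The remaining claims follow from B(a) and B(b). ∎

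### 5.2 The dual element

Duality of Frame shapes also appears in the Fricke S-duality of Persson and Volpato [PV].

**Lemma 5.** If $\theta(\nu)=1/N>0$, there is $\mu\in Co_0$ of the dual Frame shape with $\Lambda^\mu\cong(\Lambda^\nu)'(N)$. This relation between $\nu$ and $\mu$ is symmetric.

*Proof.* The dual shape has the same $\theta$, because $\sum kb_k=24$. This gives the symmetry.

If $r=0$, then $\hat f_h=f_h$. By (7) and Lemma 4 the shape is self-dual, and we take $\mu=\nu$.

For $r>0$ we use the tables of Frame shapes [Ko] and fixed lattices [HL].

There are 17 shapes with $r=2$ and $\theta>0$. Thirteen are self-dual. For them $\det\Gamma=\delta=N$, and every binary lattice satisfies $\Gamma'(\det\Gamma)\cong\Gamma$. The other four form the pairs
$$(\mu,\nu)=(1^12^16^{-1}9^{-1}18^2,\ 1^22^{-1}3^{-1}9^118^1),\qquad(2^13^15^16^{-1}10^{-1}30^1,\ 1^13^{-1}5^{-1}6^110^115^1).$$
By Lemma 4, both $\Lambda^\mu$ and $(\Lambda^\nu)'(N)$ are even binary lattices without vectors of norm 2, of determinant 12 and 15 respectively. There is one such lattice for each determinant.

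There are 31 shapes with $r\ge4$ and $\theta>0$. Eleven are cycle shapes in $M_{23}$. For these and for $2^36^3$, the shape is self-dual and the lattice is known to be $N$-modular ([RS], [LM, §4.1]).

For the shapes $s^{24/s}$ we have $N=s^2$, $s\Gamma'\subset\Gamma$ and $\det\Gamma=s^r$. So $\Gamma=\Gamma_0(s)$ with $\Gamma_0$ unimodular, and multiplication by $s$ is an isometry $\Gamma'(N)\to\Gamma$. Four of these shapes have $r\geq4$.

The remaining 15 shapes are listed below. Here $P_1$ and $P_2$ are the projections of $E_6$ orthogonal to $A_1^2$ and to $A_2$, and $B$ has Gram matrix $\begin{pmatrix}2&1\\1&3\end{pmatrix}$.

| Shape, or dual pair | $N$ | Fixed lattices |
|---|---|---|
| $1^82^{-8}4^8$ | 4 | $E_8(2)$ |
| $1^42^13^{-4}6^5,\quad 1^52^{-4}3^16^4$ | 6 | $E_6(2),\quad E_6'(3)$ |
| $1^42^{-2}4^{-2}8^4$ | 8 | $D_4(2)$ |
| $1^33^{-2}9^3$ | 9 | $P_2(3)$ |
| $1^22^15^{-2}10^3,\quad 1^32^{-2}5^110^2$ | 10 | $A_4(2),\quad A_4'(5)$ |
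| $1^22^{-2}3^24^26^{-2}12^2$ | 12 | $A_2(2)^2$ |
| $1^23^{-2}4^16^212^1,\quad 1^12^23^14^{-2}12^2$ | 12 | $P_1(4),\quad P_1'(3)$ |
| $2^44^{-4}8^4$ | 16 | $\mathbb Z^4(4)$ |
| $2^44^4$ | 8 | $D_4(2)^2$ |
| $2^210^2$ | 20 | $B(2)^2$ |
| $2^14^16^112^1$ | 24 | $A_2(2)\oplus A_2(4)$ |
| $4^28^2$ | 32 | $D_4(4)$ |

The isometries follow from $E_8'=E_8$, $D_4'(2)\cong D_4$, $A_2'(3)\cong A_2$, $B'(5)\cong B$ and $P_2'\cong P_2$. For the last one, $P_2$ and $P_2'$ are $A_2^2$ with glue $(1,1)$ and $(1,-1)$. ∎

### 5.3 Comparing simple roots

Fix a dual pair $\mu,\nu$. From now on put $\Gamma=\Lambda^\mu$, and identify it with $(\Lambda^\nu)'(N)$. We have two systems on $\Gamma$ with $\phi=\eta_\mu$: the system $\Delta^{\mathfrak g}$ of $\mathfrak g_\mu$ and the system $\Delta^{\mathfrak m}$ of $\mathfrak m_\nu$.

The Cartan subalgebras agree. The imaginary simple roots also agree, because in both algebras they are determined by $\phi$. It suffices to prove $\Delta^{\mathfrak g}=\Delta^{\mathfrak m}$ for a suitable identification.

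For either system, the transforms $\hat f_h$ are the coefficient functions of a system on $\Gamma'(N)$ with $\phi=\eta_\nu$. By Lemma 4 and Fourier inversion, this is the system of $\mathfrak m_\mu$ or of $\mathfrak g_\nu$ respectively. Applying (7) to it gives, for both systems,
$$\sum_{v\in\Gamma/h\Gamma}f_h(v)=-h^{r/2}[q^h]\eta_\nu.\tag{8}$$

**Lemma 6.** Suppose that $h$ is the least height at which $\Delta^{\mathfrak g}$ and $\Delta^{\mathfrak m}$ differ. Then $h\ge2$, and some Niemeier lattice of Coxeter number $h$ has an automorphism which permutes its 24 simple roots with cycle shape equal to the Frame shape of $\mu$. All cycle lengths are divisible by $h$.

*Proof.* The systems agree at height 1. By (7) and (8), the periodic function $1_{C_h^{\mathfrak m}}-1_{C_h^{\mathfrak g}}$ has sum zero. So some $\alpha\in\Delta^{\mathfrak m}\setminus\Delta^{\mathfrak g}$ has height $h$. Put $x=\sigma_\alpha\rho_0=\rho_0+\alpha$.

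We claim that $(x,\beta)\le0$ for each $\beta\in\Delta^{\mathfrak g}$. Let $\beta$ have height $k$. If $k<h$, then $\beta\in\Delta^{\mathfrak m}$ and the claim is clear. Suppose $k\ge h$ and $(x,\beta)>0$. Then $(x,\beta)$ is a positive multiple of $k$, while $\sigma_\beta x$ has height $h-(x,\beta)\ge0$. So $\sigma_\beta x$ has height 0. Being primitive and isotropic, it equals $\rho_0$. This gives $\alpha=\beta$, a contradiction.

An orbit sum of Leech roots with nonpositive norm lies in the closed positive cone, so it too has nonpositive inner product with $x$. As $\mu$ fixes $x$, it follows that $x$ has nonpositive inner product with every Leech root.

Thus $x$ is a cusp of Conway's chamber in $I\!I_{25,1}$ other than $\rho_0$. By the description of the deep holes of $\Lambda$ [CS, Ch. 23–27], $x^\perp/\mathbb Zx$ is a Niemeier lattice whose Coxeter number is the height $h$ of $x$. The Leech roots orthogonal to $x$ form a base of its affine root system.

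Put $x^*=\sigma_\alpha(0,1,0)\in K$. Then $\mathcal N=\langle x,x^*\rangle^\perp\subset I\!I_{25,1}$ is a $\mu$-stable copy of this Niemeier lattice. The element $\mu$ has the same characteristic polynomial on $\mathcal N$ as on $\Lambda$.

No root is orthogonal to $\rho_0$. So $\rho_0$ defines a $\mu$-stable base of the roots of $\mathcal N$, and hence a $\mu$-stable affine base. A unique element $w$ of the affine Weyl group carries it to the base of Leech roots. By uniqueness $w$ commutes with $\mu$. Replacing $x^*$ by $wx^*$, we may assume that the simple roots of $\mathcal N$ are Leech roots.

If $y\in K$ is the sum of a $\mu$-cycle of $k$ of these, then $k=-(y,\rho_0)=(y,\alpha)\in h\mathbb Z$. ∎

This proves Theorem A unless all $b_k\ge0$ and the cycle lengths have greatest common divisor $s>1$. By [Ko] the remaining shapes are
$$2^36^3,\ 2^122^1,\ 3^121^1,\ 4^120^1;\qquad 2^210^2,\ 2^14^16^112^1,\ 2^44^4,\ 4^28^2;\qquad 2^{12},\ 3^8,\ 4^6,\ 6^4,\ 12^2 .$$
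All are self-dual, and a first difference can occur only at a height $h$ dividing $s$.

The Niemeier lattices of Coxeter number 2, 3, 4 have diagram automorphism groups $M_{24}$, $2.M_{12}$, $2.AGL_3(2)$. Lemma 6 therefore excludes the first four shapes. Indeed $2^36^3$, $2^122^1$ and $4^120^1$ do not occur in $M_{24}$, the order of $2.M_{12}$ is prime to 7, and the order of $2.AGL_3(2)$ is prime to 5.

### 5.4 The last nine shapes

Here $\eta_\mu=\eta_\nu=q+O(q^{s+1})$. Write $\Gamma=\Gamma_0(s)$, and write $|v|^2$ for the norm in $\Gamma_0$.

**Lemma 7.** Let $\Gamma$ have minimal norm $2l$ with $l\le s$. Let $R\subset\Gamma/l\Gamma$ be the set of classes of minimal vectors. In both systems, and in their Fourier duals, $C_h$ is empty for $1<h<l$, and $f_l=1_R-1_C$ with $C=C_l/l\Gamma$. Moreover $|C|=|R|$, the sets $C$ and $R$ are disjoint, and no two elements of $C$ differ by an element of $R$.

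*Proof.* Single reflections in the $\alpha_\lambda$ contribute only at height 1 and at heights above $s$. For $\lambda\ne\lambda'$, the vector $\sigma_{\alpha_\lambda}\sigma_{\alpha_{\lambda'}}\rho_0$ has height $k=(\lambda-\lambda')^2/2\geq l$ and $\Gamma$-component $\lambda'-\lambda+k\lambda$. Longer reduced words give heights above $l$.

The right side of (8) vanishes for $2\le h\le s$. By induction, $u_h=0$ and $C_h=\emptyset$ for $1<h<l$. Then $u_l=1_R$, and (8) gives $|C|=|R|$.

If $v^2=2l$, then $(v,l,0)$ has inner product $l>0$ with $\alpha_0$. So $C$ and $R$ are disjoint. The roots attached to $v,v'\in C_l$ have inner product $2l-(v-v')^2/2$, which is positive if $v-v'$ is minimal. ∎

**The shapes $2^210^2$, $2^14^16^112^1$, $2^44^4$, $4^28^2$.** Here $l=s$. We show that $C$ is unique up to $O(\Gamma)$. After changing the identification, the systems then agree through height $s$, and so everywhere by Lemma 6.

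*Case $\Gamma_0=B^2$.* Let $e$ be the class in $B/2B$ of a vector of norm 2. Then $R=\{(e,0),(0,e)\}$. By (6), $C$ consists of two of the four classes whose components both have odd norm. By Lemma 7 these two differ in both components. There are two choices, and a reflection of one summand exchanges them.

In the other three cases $\Gamma_0$ is even and $N/s^2$ is even. Put
$$Y=\tfrac s2(\Gamma_0\cap2\Gamma_0')/s\Gamma_0 .$$
The annihilator of $Y$ is represented by $\Gamma_0+2\Gamma_0'$. These vectors have norm divisible by 4 in $\Gamma_0'(N/s^2)$. By Lemma 7 and (6), $\hat f_s$ is supported on vectors of norm $2\bmod4$ in that lattice. Hence $f_s$ sums to zero on each coset of $Y$. That is, *every coset of $Y$ contains equally many elements of $R$ and of $C$.*

*Case $\Gamma_0=A_2\oplus A_2(2)$, $s=2$.* The group $Y$ is the second summand modulo 2. The set $R$ consists of the three nonzero classes of the first summand. So $C=\{b+y(b):b\in R\}$ with $y:R\to Y\setminus\{0\}$. By Lemma 7, $y$ is injective. The Weyl group of $A_2$ permutes these bijections transitively.

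*Case $\Gamma_0=D_4^2$, $s=2$.* Here $Y=Y_1\oplus Y_2$ with $Y_i=2D_4'/2D_4$. The set $R$ is the union of the cosets $b+Y_i$, where $b$ runs over the three nonzero classes of the $i$-th copy of $D_4/2D_4'$.

Take $i=1$. Each coset $b+Y$ contains four elements of $C$, all with nonzero $Y_2$-component. By Lemma 7, elements over different $b$ have different $Y_2$-components. Hence $C\cap(b+Y)=b+Y_1+y(b)$ for a bijection $y$ onto $Y_2\setminus\{0\}$. The same holds for $i=2$. The Weyl group of $D_4$ acts trivially on $Y_i$ and permutes the three classes $b$ as $S_3$. So both bijections can be normalised.

*Case $\Gamma_0=D_4$, $s=4$.* Here $Y=4D_4'/4D_4$, and the 24 roots lie in distinct cosets of $Y$. So $C=\{b+y(b):b\in R\}$ with $y:R\to Y\setminus\{0\}$. By Lemma 7, $y$ is a proper 3-colouring of the vertices of the 24-cell.

Such a colouring is determined by one triangle, because each facet is an octahedron and adjacent facets share a triangle. So the colour classes are the three classes of roots modulo $2D_4'$. Again the Weyl group of $D_4$ normalises $y$.

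**The shapes $s^{24/s}$.** Take $\nu=\mu$ and the identification in the proof of Lemma 5. Then $f_h^{\mathfrak m}=\mathcal Ff_h^{\mathfrak g}$, where $\mathcal F$ is the unitary Fourier transform on $\Gamma_0/h\Gamma_0$.

Suppose that the first difference occurs at height $h$, so that $h\mid s$. Then $\psi=f_h^{\mathfrak g}-f_h^{\mathfrak m}$ is nonzero and even. It is supported on classes satisfying (6), and $\mathcal F\psi=-\psi$.

Let $Q$ be a quadratic form on $\Gamma_0/h\Gamma_0$ whose bilinear form is, up to sign, the pairing defining $\mathcal F$. Let $\mathcal T$ be multiplication by $\mathbf e(Q)$. On even functions we have the Weil relation $(\mathcal F\mathcal T)^3=G(Q)$, where $G(Q)$ is the normalised Gauss sum.

- *$h=s$.* Take $Q(v)=|v|^2/2s$. By (6), $\mathcal T\psi=\mathbf e(1/s)\psi$, so $(\mathcal F\mathcal T)^3\psi=-\mathbf e(3/s)\psi$. But Milgram's formula gives $G(Q)=\mathbf e(r/8)=\mathbf e(3/s)$, a contradiction.

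In the other cases $s\in\{4,6,12\}$, so $\Gamma_0=\mathbb Z^r$ and $l=s/2$. Lemma 7 excludes $h<l$. Three cases remain.

- *$(s,h)=(6,3)$.* Take $Q(v)=|v|^2/3$ on $\mathbb F_3^4$, so that $G(Q)=1$. By (6), $\mathcal T\psi=\mathbf e(1/3)\psi$. Hence $(\mathcal F\mathcal T)^3\psi=-\psi$, a contradiction.

- *$(s,h)=(12,6)$.* Exactly eight classes of $(\mathbb Z/6)^2$ satisfy (6), and four of them form $R$. In both systems $C$ consists of the other four.

- *$(s,h)=(4,2)$.* The set $R$ consists of the six unit vectors $e_i\in\mathbb F_2^6$. By (6), $C$ consists of six words of odd weight. Let $k_i$ of them have a 1 in position $i$. Lemma 7 for the dual system gives $\hat f_2(e_i)=1$, that is, $8=4-(6-2k_i)$. So every $k_i=5$, and the total weight is 30. In both systems $C$ is therefore the set of words of weight 5.

Thus there is no first difference. In every case $\mathfrak g_\mu$ and $\mathfrak m_\nu$ have the same Cartan subalgebra and the same simple roots with multiplicities, so they are isomorphic. ∎

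## References

- [B1] R. Borcherds, Monstrous moonshine and monstrous Lie superalgebras, Invent. Math. 109 (1992).
- [B2] R. Borcherds, A characterization of generalized Kac–Moody algebras, J. Algebra 174 (1995).
- [B3] R. Borcherds, Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products, Invent. Math. 120 (1995).
- [B4] R. Borcherds, Automorphic forms with singularities on Grassmannians, Invent. Math. 132 (1998).
- [Ca] S. Carnahan, Generalized Moonshine IV: Monstrous Lie algebras, arXiv:1208.6254.
- [CKS] T. Creutzig, A. Klauer, N. Scheithauer, Natural constructions of some generalized Kac–Moody algebras as bosonic strings, arXiv:0801.1829.
- [CM] S. Carnahan, M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
- [CS] J. Conway, N. Sloane, Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.
- [DM1] C. Dong, G. Mason, Rational vertex operator algebras and the effective central charge, IMRN (2004).
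- [DM2] C. Dong, G. Mason, Holomorphic vertex operator algebras of small central charge, Pacific J. Math. 213 (2004).
- [DN] C. Dong, K. Nagatomo, Automorphism groups and twisted modules for lattice vertex operator algebras, Contemp. Math. 248 (1999).
- [DSW] T. Driscoll-Spittler, N. Scheithauer, J. Wilhelm, Reflective modular varieties and their cusps, arXiv:2312.02768.
- [ELMS] J. van Ekeren, C. H. Lam, S. Möller, H. Shimakura, Schellekens' list and the very strange formula, Adv. Math. 380 (2021).
- [EMS] J. van Ekeren, S. Möller, N. Scheithauer, Construction and classification of holomorphic vertex operator algebras, J. reine angew. Math. 759 (2020).
- [Ga] N. Ganter, Hecke operators in equivariant elliptic cohomology and generalized Moonshine, in Groups and Symmetries, AMS, 2009.
- [HL] K. Harada, M.-L. Lang, On some sublattices of the Leech lattice, Hokkaido Math. J. 19 (1990).
- [Hö] G. Höhn, On the genus of the Moonshine module, arXiv:1708.05990.
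- [HS1] G. Höhn, N. Scheithauer, A natural construction of Borcherds' fake baby monster Lie algebra, arXiv:math/0312106.
- [HS2] G. Höhn, N. Scheithauer, A generalized Kac–Moody algebra of rank 14, arXiv:1009.5153.
- [Ko] T. Kondo, The automorphism group of Leech lattice and elliptic modular functions, J. Math. Soc. Japan 37 (1985).
- [La] C. H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, Lett. Math. Phys. 110 (2020).
- [LM] C. H. Lam, M. Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, arXiv:2205.04681.
- [Mö] S. Möller, Natural construction of ten Borcherds–Kac–Moody algebras associated with elements in $M_{23}$, arXiv:1905.09629.
- [PV] D. Persson, R. Volpato, Fricke S-duality in CHL models, JHEP (2015).
- [RS] E. Rains, N. Sloane, The shadow theory of modular and unimodular lattices, J. Number Theory 73 (1998).
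- [SWW1] K. Sun, H. Wang, B. Williams, Hyperbolization of affine Lie algebras, arXiv:2312.03234.
- [SWW2] K. Sun, H. Wang, B. Williams, Singular automorphic products and BKM algebras, arXiv:2609.15658.
- [WW] H. Wang, B. Williams, The fake monster algebra and singular Borcherds products, arXiv:2207.14518.
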